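\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kerr Quasinormal Modes with Controlled Error up to Extremality:
A Two-Dimensional Residual for Physics-Informed Teukolsky Solvers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Physics-informed neural networks have recently reproduced seven branches of gravitational Kerr quasinormal modes (QNMs) from the unseparated Teukolsky equation, with errors below $0.23\%$ for $a/M\le0.9998$. That accuracy is known from reference values, and it is worst in the near-extremal damping. It cannot be inferred from the hyperboloidal residual, which can be made arbitrarily small at frequencies that are not QNMs. We give a residual $\eps$ for the same type of network, still without separation of variables, and prove that its infimum vanishes exactly at the QNMs. Our main result concerns the zero-damped modes with any $\ell=m\ge2$ and any overtone number. At all spins sufficiently close to extremality, the relative error of both frequency components is at most $CL\eps$. After one explicit correction it is at most $CL^4\eps^2$. Here $L=\ln[8M/(r_+-r_-)]$ and $C$ does not depend on the spin. The logarithm in the first bound is optimal. Both bounds also hold for simple QNMs on compact subextremal spin intervals, and a linear bound survives small non-separable perturbations. The results are analytical, and no numerical calculations are reported.
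\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Black-hole spectroscopy compares an observed ringdown with the quasinormal modes (QNMs) predicted for the remnant~\cite{Berti}. For a Kerr black hole the Teukolsky equation separates~\cite{Teukolsky}, and continued fractions give the frequencies to high precision~\cite{Leaver}. Beyond Kerr there may be neither a separation of variables nor a reference spectrum. A solver must then work in two dimensions and assess its own error.

Two-dimensional spectral solvers exist for metric perturbations~\cite{Chung} and for the hyperboloidal Teukolsky equation~\cite{Assaad}. Physics-informed neural networks (PINNs) were applied to the separated equations in Ref.~\cite{Luna} and combined with spectral bases in Ref.~\cite{Pombo}. Ferrer-S\'anchez \emph{et al.}~\cite{FS} removed both the separation and the basis. They followed seven branches to $a/M=0.9998$ and found errors below $0.23\%$. They also reported that the residual is nearly insensitive to the damping close to extremality, and that the method has no reference-free error estimate other than a comparison of network sizes.

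Ogawa, Hirose, and Morikawa~\cite{Ogawa} have since applied complex scaling to the unseparated equation. Their fundamental modes with $\ell=2,3$ and $m=2$ agree with continued fractions to $4\times10^{-8}M^{-1}$ up to $a/M=0.99$. Their contours restrict the accessible overtones, and they leave a rigorous spectral analysis open. Certified results have been reported for separated problems, including scalar Schwarzschild modes~\cite{Heun} and a damped mode of exactly extremal Kerr~\cite{Chen}.

On the analytical side, Stucker~\cite{Stucker} and Gajic and Warnick~\cite{GW} constructed the scalar Kerr resolvent at fixed subextremal spin. Their estimates are not uniform as $a\to M$. Joykutty~\cite{Joykutty} and Hintz~\cite{Hintz} treated near-extremal limits rigorously for spherically symmetric black holes with a cosmological constant. The zero-damped Kerr frequencies are known from matching and series expansions~\cite{TP,Detweiler,Hod,Yang,Casals,Chen}. To our knowledge, no earlier work bounds the frequency error of an arbitrary two-dimensional trial field by its residual with control of the extremal Kerr limit.

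We prove such a bound, with the optimal dependence on the spin. It covers every $\ell=m\ge2$ and every zero-damped overtone. This is the family to which five of the seven branches of Ref.~\cite{FS} belong, including the one with the largest error.

Several ingredients are borrowed. Complex scaling at infinity combined with Sobolev regularity at the horizon is the framework of Ref.~\cite{Stucker}, and the horizon estimate follows Refs.~\cite{Vasy,Warnick}. The bilinear form is that of Refs.~\cite{Mark,Green}, and the frequency correction is Lancaster's generalized Rayleigh quotient~\cite{Lancaster}. The limiting matching condition is the classical one~\cite{TP,Detweiler}. Our contribution is the uniform estimate for the inverse of the full two-dimensional operator, together with the error bounds that follow from it. Separability is used in the proofs, but neither the solver nor its trial fields rely on it.

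Section~\ref{sec:theory} gives the operator and explains why the hyperboloidal residual has to be changed. Section~\ref{sec:method} defines the method, Sec.~\ref{sec:results} establishes the error bounds, and Sec.~\ref{sec:conclusions} discusses their scope. Three appendices contain the underlying estimates. We use geometrized units with $M=1$, and the spin weight is $s=-2$.

\section{Kerr perturbations and the Teukolsky equation}
\label{sec:theory}

For $0\le a<1$, let $r_\pm=1\pm\sqrt{1-a^2}$, $\Delta=(r-r_+)(r-r_-)$, and $d=r_+-r_-$. The horizon has surface gravity $\kappa=d/(4r_+)$ and angular velocity $\Omega=a/(2r_+)$. Fix the azimuthal number $m$, and put $u=\cos\vartheta$, $K=(r^2+a^2)\omega-am$, and $\varpi=(1+u)^{|m+2|}(1-u)^{|m-2|}$. The substitution
\[
\Psi=e^{-i\omega t+im\phi}\,\Delta^2e^{-i\int K\,dr/\Delta}\,\varpi^{1/2}\,\psi(r,u)
\]
turns the Teukolsky equation into
\begin{equation}
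\Delta\psi_{rr}+(3\Delta_r-2iK)\psi_r+\left[\tfrac{25}{4}-10i\omega r-\Lambda-a^2\omega^2(1-u^2)+4a\omega u+2am\omega\right]\psi=0,
\label{eq:teuk}
\end{equation}
where
\[
\Lambda=-\varpi^{-1}\partial_u(1-u^2)\varpi\,\partial_u+(\ell_0+\tfrac12)^2,\qquad \ell_0=\max(|m|,2).
\]
The operator $\Lambda$ is self-adjoint on $\mathcal H=L^2([-1,1],\varpi\,du)$. Its eigenfunctions are Jacobi polynomials, with eigenvalues $(\ell+\frac12)^2$ for $\ell\ge\ell_0$.

\subsection{Logarithmic formulation}

We introduce the parameters
\begin{equation}
b=-2i\omega d,\quad c=3-\frac{i(\omega-m\Omega)}{\kappa},\quad \alpha=2i\omega-\tfrac52,\quad \beta=\alpha+c,\quad \mu=2i\omega+2,
\end{equation}
and the variables
\[
z=\ln\frac{r-r_-}{d},\qquad y=e^{-z},\qquad \xi=be^z,\qquad \psi=e^{i\omega r}(r-r_-)^\alpha h .
\]
Using $\Delta\partial_r^2=(1-y)(\partial_z^2-\partial_z)$ and
\[
\frac{3\Delta_r-2iK}{\Delta}=-2i\omega+\frac{c}{r-r_+}+\frac{1-2\alpha-c}{r-r_-},
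\]
Eq.~\eqref{eq:teuk} becomes $P(\omega)h=0$, with
\begin{align}
P(\omega)&=(1-y)\left(\partial_z^2-\tfrac14\xi^2+\mu\xi\right)+y\,(c\,\partial_z+\alpha\beta)-N,\label{eq:P}\\
N&=\Lambda+a^2\omega^2(1-u^2)-4a\omega u-2am\omega-4\omega^2+\tfrac12b(c-5).\label{eq:N}
\end{align}
The operator $P$ is a quadratic polynomial in $\omega$.

Replacing $N$ by a number gives a radial equation with exponents $0$ and $1-c$ at the horizon $z=0$. We assume throughout that $\Re\omega>0$ and $c\notin\{0,-1,-2,\dots\}$. The second condition can fail only if $\Re\omega=m\Omega$. Let $v_H$ be the solution analytic at $z=0$ with $v_H(0)=1$. Let $v_\infty$ be the solution with
\[
v_\infty\sim e^{-\xi/2}\xi^{\mu-1/2}\qquad(\xi\to\infty,\ |\arg\xi|<3\pi/2),
\]
where $\arg b=\arg\omega-\pi/2$. These are the usual ingoing and outgoing solutions. A frequency is a QNM if they are proportional for some eigenvalue of $N$.

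\subsection{Limits of the hyperboloidal residual}
\label{sec:hyp}

The regular field of the Cauchy-horizon-fixing gauge~\cite{Assaad,FS} is $g=e^{\xi/2}y^{\mu-1/2}h$, with $0\le y\le1$. Smoothness of a hyperboloidal field is known not to select the QNMs~\cite{Ansorg,GW}. For a residual method this has the following consequence.

\begin{proposition}\label{prop:hyp}
Let $\omega$ be any frequency as above with $\Im\omega<0$. There is a nonzero smooth solution $g$ of the hyperboloidal equation on $[0,1]\times[-1,1]$. For each $j$, there are networks of the type used in Ref.~\cite{FS} that converge uniformly to $g$ and whose residuals tend to zero in $C^j$.
\end{proposition}

\begin{proof}
Take $h=v_H S$, where $S$ is an eigenfunction of $N$. Then $g$ is smooth for $y>0$. As $y\to0^+$, $v_H$ is a combination of two solutions with differentiable asymptotic series $e^{\mp\xi/2}\xi^{\pm\mu-1/2}\sum_p c_p^\pm\xi^{-p}$~\cite[Ch.~7]{Olver}. The first contributes a smooth function to $g$. The second carries the factor $e^{b/y}$, and $\Re b=2d\Im\omega<0$, so it vanishes to all orders at $y=0$. Thus $g$ is smooth.

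The hyperboloidal operator has smooth coefficients, so it suffices to approximate $g$ in $C^{j+2}$ by polynomials. A quadratic-residual layer forms sums and products of its inputs. The activation can be undone with a pair of units, because $\mathrm{SiLU}(p)-\mathrm{SiLU}(-p)=p$. Every polynomial is therefore such a network.
\end{proof}

Whenever $g$ is nonzero at the anchor point of Ref.~\cite{FS}, these networks can also be given the normalization used there. The proposition does not call the published frequencies into question. It shows that no bound in terms of the hyperboloidal residual alone can hold independently of the network size.

\section{Methodology}
\label{sec:method}

\subsection{Radial contour and residual}

Fix $\Theta\in(0,\pi)$ and a smooth function $\theta$ with $0\le\theta'\le1$, $\theta=0$ on $(-\infty,0]$, and $\theta=\Theta$ on $[4,\infty)$. We evaluate $P$ on the contour
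\begin{equation}
z=x+i\theta(x-L),\qquad x\ge0,\qquad L=\ln(8/d).
\end{equation}
Primes denote $x$ derivatives, so that $\partial_z=(z')^{-1}\partial_x$. The contour is real from the horizon to $r=r_-+8$. At $a=0.9998$, one has $L\simeq5.3$, whereas $1/\kappa\simeq102$.

Fix also an integer $k\ge0$. We call $\omega$ \emph{admissible} if, in addition to the conditions of Sec.~\ref{sec:theory},
\begin{equation}
|\arg\omega+\Theta-\pi/2|<\pi/4,\qquad \Re c+k>\tfrac12 .
\label{eq:adm}
\end{equation}
Any damped frequency that meets the conditions of Sec.~\ref{sec:theory} is admissible for suitable $\Theta$ and $k$. The single choice $\Theta=2\pi/3$, $k=1$ covers all the $\ell=m$ frequencies tabulated in Ref.~\cite{FS}.

Let $\|\cdot\|$ be the norm of $L^2(dx\,\varpi\,du)$, and set $\rho=\Lambda+e^{2(x-L)}$. We define
\begin{equation}
\|f\|_Y^2=\sum_{j=0}^k\|\partial_x^jf\|^2,\qquad
\|h\|_X=\|(1-e^{-x})h''\|_Y+\|h'\|_Y+\|\rho h\|_Y .
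\end{equation}
The spaces $X$ and $Y$ are the completions of the smooth functions that are polynomial in $u$ and vanish for large $x$. No condition is imposed at $x=0$. The operator $P:X\to Y$ is bounded. The loss to be minimized is $\eps^2$, where
\begin{equation}
\eps(h,\omega)=\frac{\|P(\omega)h\|_Y}{\|h\|}.
\label{eq:loss}
\end{equation}

\subsection{Neural representation and normalization}

We represent the field as
\begin{equation}
h(x,u)=(1+e^{x-L})^{-3}\,\mathcal N\!\left(\frac{x}{x+L},u\right),
\label{eq:net}
\end{equation}
where $\mathcal N$ is a quadratic-residual network with real inputs and a complex output. The quotient in Eq.~\eqref{eq:loss} is scale invariant, so no anchor is needed.

These fields are dense in $X$. Indeed, a smooth function that vanishes for large $x$ has the form~\eqref{eq:net} with $\mathcal N$ replaced by a smooth function on the closed rectangle. That function is a $C^{k+2}$ limit of polynomials, which are networks by Sec.~\ref{sec:hyp}. Convergence in $C^{k+2}$ implies convergence of $h$ in $X$.

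\subsection{Frequency correction}

For $h\in X$ and $f\in Y$, define the bilinear form
\begin{equation}
\langle h,f\rangle_\omega=\int_0^\infty\!\!\int_{-1}^1(1-y)^{c-1}\,h\,f\;\varpi\,du\;z'\,dx .
\label{eq:form}
\end{equation}
Near the horizon this is an integral $\int_0^1x^{c-1}\varphi\,dx$ with $\varphi\in H^k$. It converges if $\Re c>0$. In general, we subtract the Taylor polynomial of $\varphi$ of degree $k-1$ and integrate its terms by the rule $\int_0^1x^{c-1+j}dx=1/(c+j)$. Hardy's inequality bounds $x^{-k}$ times the remainder in $L^2$, and $x^{c-1+k}\in L^2(0,1)$ by Eq.~\eqref{eq:adm}. The form is therefore holomorphic in $c$, and
\begin{equation}
|\langle h,f\rangle_\omega|\le C\|h\|_X\|f\|_Y,\qquad
\langle h_1,P(\omega)h_2\rangle_\omega=\langle h_2,P(\omega)h_1\rangle_\omega .
\label{eq:sym}
\end{equation}
To obtain the symmetry, write the radial derivative terms of $P$ as $(1-y)^{1-c}\partial_z(1-y)^c\partial_z$. Integrate by parts for smooth fields and $\Re c>0$, and then continue in $c$.

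Once training has produced a pair $(h,\omega)$, the corrected frequency is
\begin{equation}
\widehat\omega=\omega-\frac{\langle h,P(\omega)h\rangle_\omega}{\langle h,\partial_\omega P(\omega)h\rangle_\omega}.
\label{eq:corr}
\end{equation}
It requires two integrals of the trained field and no further optimization.

\section{Results}
\label{sec:results}

\subsection{Kerr frequency spectra}

The following two statements are proved in Appendix~\ref{app:apriori}.

\begin{lemma}\label{lem:apriori}
For admissible $\omega$ and all $h\in X$,
\begin{equation}
\|h\|_X\le C\left(\|Ph\|_Y+\|h\|\right).
\label{eq:apriori}
\end{equation}
The constant is uniform for $0<d\le2$ and for $(\omega,c)$ in a compact set on which the admissibility conditions hold.
\end{lemma}

\begin{theorem}\label{thm:spectrum}
For admissible $\omega$, the operator $P(\omega):X\to Y$ is Fredholm of index zero, and it is invertible if and only if $\omega$ is not a QNM. Hence the infimum of $\eps(h,\omega)$ over the networks~\eqref{eq:net} vanishes exactly at the QNMs. It has a positive lower bound on every compact admissible set that contains no QNM.
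\end{theorem}

We call a QNM \emph{simple} if $P(\omega)^{-1}$ has a simple pole there with a residue of rank one.

\subsection{Near-extremal error bounds}

Let $m\ge2$. At $a=1$ and $\omega=m/2$, the angular operator reduces to the self-adjoint operator
\begin{equation}
N_0=\Lambda-\tfrac74m^2-\tfrac14m^2u^2-2mu .
\end{equation}
Its lowest eigenvalue belongs to $\ell=m$ and is negative (Appendix~\ref{app:angular}). We write it as $-\delta^2$, with $\delta>0$. For an integer $n\ge0$, let $\mathbb D_n$ be the disk of frequencies
\begin{equation}
\omega=m\Omega+\kappa\left[m-\delta-i(n+\tfrac12)+iw\right],\qquad |w|\le\tfrac1{10}.
\label{eq:disk}
\end{equation}
On this disk $c=\frac52-n+i(\delta-m)+w$, independently of the spin.

\begin{theorem}\label{thm:main}
Fix $m\ge2$, $n\ge0$, $k\ge\max(n-1,0)$, and $\Theta\in(\pi/4,3\pi/4)$. There are constants $a_0<1$ and $C$ such that the following statements hold for every $a_0<a<1$.

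(i) The disk $\mathbb D_n$ contains exactly one QNM $\omega_*$. It is simple, and its coordinate in Eq.~\eqref{eq:disk} satisfies $|w_*|<1/100$.

(ii) If $\omega\in\mathbb D_n$, $0\ne h\in X$, and $\eps=\eps(h,\omega)\le1/(CL^3)$, then
\begin{equation}
\frac{|\omega-\omega_*|}{|\Im\omega_*|}\le CL\,\eps,\qquad
\frac{|\widehat\omega-\omega_*|}{|\Im\omega_*|}\le CL^4\eps^2 .
\label{eq:main}
\end{equation}

(iii) There are pairs $(h,\omega)$ with arbitrarily small $\eps>0$ for which $|\omega-\omega_*|/|\Im\omega_*|\ge L\eps/C$.
\end{theorem}

The errors in Eq.~\eqref{eq:main} are measured against the damping rate, which vanishes like $\kappa$. The corresponding bounds for the relative error of $\Re\omega$ are smaller by a further factor of order $\kappa$. By Theorem~\ref{thm:spectrum}, networks can make $\eps$ arbitrarily small, so the method has no accuracy floor. The second bound also gives an error estimate without reference values: the computable number $\omega-\widehat\omega$ equals the true error $\omega-\omega_*$ up to $O(\kappa L^4\eps^2)$.

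The main step is the following estimate, proved in Appendix~\ref{app:resolvent}. From now on, $C$ denotes spin-independent constants that may change from line to line.

\begin{proposition}\label{prop:res}
In the setting of Theorem~\ref{thm:main}, statement (i) holds, and on $\mathbb D_n$
\begin{equation}
P(\omega)^{-1}=\frac{\kappa\,\Pi}{\omega-\omega_*}+G(\omega),\qquad
\|\Pi\|_{Y\to X}\le CL,\qquad \|G(\omega)\|_{Y\to X}\le CL^2 .
\label{eq:res}
\end{equation}
Here $G$ is holomorphic, and the range of $\Pi$ is the one-dimensional kernel of $P(\omega_*)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=(\omega-\omega_*)/\kappa$ and $\dot P=\kappa\,\partial_\omega P$. By (i), $|\Im\omega_*|$ is comparable to $\kappa$. Since $\kappa\,\partial_\omega c=-i$, the operator $P$, the form~\eqref{eq:form}, and their first two $q$ derivatives are uniformly bounded on $\mathbb D_n$.

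\emph{Linear bound.} Normalize $\|h\|=1$, so that $\|h\|_X\le C$ by Lemma~\ref{lem:apriori}. Set $f=P(\omega)h$, $e=G(\omega)f$, and $h_*=h-e$. Equation~\eqref{eq:res} gives
\[
qh_*=\Pi f,\qquad P(\omega_*)h_*=0,\qquad \|e\|_X\le CL^2\eps,
\]
where the case $q=0$ follows by continuity in $\omega$. If $L^2\eps$ is small, then $\frac12\le\|h_*\|\le\frac32$. Hence $|q|\le CL\eps$.

\emph{Denominator of the correction.} The constant term in the Laurent expansion of $PP^{-1}=1$ is
\[
\dot P(\omega_*)\Pi+P(\omega_*)G(\omega_*)=1 .
\]
Apply it to $\varphi\in Y$ and pair with $h_*$. The second term drops out by Eq.~\eqref{eq:sym}, leaving
\begin{equation}
J_*\,\Pi\varphi=\langle h_*,\varphi\rangle_{\omega_*}h_*,\qquad J_*=\langle h_*,\dot P(\omega_*)h_*\rangle_{\omega_*}.
\label{eq:residue}
\end{equation}
Choose $\varphi=\chi\,\overline{h_*}\,(1-y)^{1-c}/z'$, with $c$ evaluated at $\omega_*$. Here $\chi$ is a smooth cutoff with $0\le\chi\le1$ that vanishes near $x=0$ and equals $1$ for $x\ge x_1$. Since $\sup_x\|h_*(x)\|_{\mathcal H}\le C\|h_*\|_X\le C$, a fixed small $x_1$ gives
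\[
\langle h_*,\varphi\rangle_{\omega_*}\ge\tfrac12\|h_*\|^2,\qquad \|\varphi\|_Y\le C .
\]
Equations~\eqref{eq:res} and~\eqref{eq:residue} then imply $|J_*|\ge1/(CL)$. The quantity $J=\langle h,\dot P(\omega)h\rangle_\omega$ differs from $J_*$ by $O(\|e\|_X+|q|)=O(L^2\eps)$. Thus $|J|\ge1/(CL)$ when $L^3\eps$ is small.

\emph{Quadratic bound.} We have $P(\omega)h_*=q\dot P(\omega)h_*+O(|q|^2)$ in $Y$. By symmetry,
\begin{align*}
\langle h,P(\omega)h\rangle_\omega&=\langle h,P(\omega)h_*\rangle_\omega+\langle e,f\rangle_\omega\\
&=qJ+O\!\left(|q|\|e\|_X+|q|^2+\eps\|e\|_X\right)=qJ+O(L^3\eps^2).
\end{align*}
Dividing by $J$ and using Eq.~\eqref{eq:corr} gives $|\widehat\omega-\omega_*|\le C\kappa L^4\eps^2$. This proves (ii).

\emph{Optimality.} Appendix~\ref{app:sharp} shows that $|J_*|\le C/L$ for an exact mode with $\|h_*\|=1$. For the $\varphi$ chosen above, Eq.~\eqref{eq:residue} then gives $\|\Pi\varphi\|\ge L/C$. The fields $h=qP(\omega)^{-1}\varphi$ tend to $\Pi\varphi$ as $q\to0$, and their residual is $q\varphi$. For small $q$ they therefore satisfy $\eps\le C|q|/L$, which proves (iii).
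\end{proof}

\begin{corollary}\label{cor:branch}
Let $\omega_*(a)$ be any continuous branch of simple admissible QNMs with $\Im\omega_*<0$ on a compact interval in $[0,1)$. Then statement (ii) holds in a disk of fixed radius about $\omega_*(a)$, with one constant for the interval. If such a branch is defined on all of $[0,1)$ and eventually lies in $\mathbb D_n$, with $m$, $k$, and $\Theta$ as in Theorem~\ref{thm:main}, one constant serves for all $0\le a<1$.
\end{corollary}

\begin{proof}
On a compact spin interval the $X$ norms are equivalent, and $P$ is continuous in $a$ in operator norm. We use the operator Rouch\'e theorem~\cite{GS}: if $P$ is a holomorphic Fredholm family on a disk, $Q$ is holomorphic, and $\|P^{-1}Q\|<1$ on the boundary, then $P$ and $P+Q$ have the same number of eigenvalues inside, counted with algebraic multiplicity. A small circle about $\omega_*(a)$ therefore encloses just one simple pole at nearby spins, and $P^{-1}$ is uniformly bounded on it. Cauchy's formula and compactness give Eq.~\eqref{eq:res} on the interval. The proof of (ii) then applies unchanged.
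\end{proof}

\subsection{Robustness under non-separable perturbations}

A linear bound persists when separability is lost. One admissible class of perturbations is
\[
Q=q_1(1-y)\partial_x^2+q_2\partial_x+q_3\Lambda+q_4\xi^2+q_5,
\]
with arbitrary coefficients $q_i(x,u,\omega)$ holomorphic in $\omega$. Its norm from $X$ to $Y$ is at most $C\max_{i,\,j\le k}\sup|\partial_x^jq_i|$.

\begin{theorem}\label{thm:nonsep}
In the setting of Theorem~\ref{thm:main}, let $Q(\omega):X\to Y$ be holomorphic near $\mathbb D_n$, with $\eta=\sup_{\mathbb D_n}\|Q\|\le1/(CL^2)$. Then $P+Q$ has exactly one eigenvalue $\omega_Q$ in $\mathbb D_n$. It is simple, and $|\omega_Q-\omega_*|\le C\kappa L\eta$. For all $\omega\in\mathbb D_n$ and $0\ne h\in X$,
\begin{equation}
\frac{|\omega-\omega_Q|}{|\Im\omega_Q|}\le CL^2\,\frac{\|(P+Q)(\omega)h\|_Y}{\|h\|}.
\label{eq:nonsep}
\end{equation}
\end{theorem}

\begin{proof}
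On the boundary of $\mathbb D_n$, Eq.~\eqref{eq:res} gives $\|P^{-1}\|\le CL^2$. Hence $\|P^{-1}Q\|\le\frac12$ and $\|(P+Q)^{-1}\|\le CL^2$ there. The operator Rouch\'e theorem yields a single simple eigenvalue $\omega_Q$. The family $(\omega-\omega_Q)(P+Q)^{-1}$ is holomorphic, and the maximum principle bounds it by $C\kappa L^2$. Since $|\Im\omega_Q|\ge0.4\kappa$, this gives Eq.~\eqref{eq:nonsep}.

The eigenfunction of $P+Q$ satisfies $\|Ph\|_Y\le\eta\|h\|_X\le C\eta\|h\|$ by Lemma~\ref{lem:apriori}. The linear bound in Theorem~\ref{thm:main} required only that $L^2\eps$ be small. It gives $|\omega_Q-\omega_*|\le C\kappa L\eta$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have given a residual for the unseparated gravitational Teukolsky equation that identifies the QNMs and bounds the frequency error of any trial field close enough to a solution. For the zero-damped $\ell=m$ modes, the relative damping error per unit residual is, in the worst case, of exact order $\ln(1/\kappa)$. One correction makes the error quadratic in the residual. Where Ref.~\cite{FS} verified a fixed accuracy for $m\le4$, $n\le2$, and $a\le0.9998$, Theorem~\ref{thm:main} allows any accuracy, every $m\ge2$ and $n\ge0$, and spins arbitrarily close to extremality.

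These results have four limitations. First, we have trained no network and claim no new digits. Second, the constants $C$ and $a_0$ depend on the mode and have not been evaluated, so Eq.~\eqref{eq:main} is a convergence and conditioning theorem and not yet a numerical enclosure. Third, $\eps$ is defined by exact integrals, and we analyze neither quadrature nor the optimizer. Fourth, branches that remain damped at extremality, such as $(2,0,0)$ and $(2,1,0)$, are covered only on compact spin intervals, because Eq.~\eqref{eq:adm} then requires $k$ to grow like $1/\kappa$. Evaluating the constants and testing the hypothesis of Theorem~\ref{thm:nonsep} in specific theories of gravity are natural next steps.

\appendix

\section{A priori estimate and Fredholm property}
\label{app:apriori}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Define
\[
A=\frac{1-y}{z'^2},\qquad B=\frac{cy}{z'}-\frac{(1-y)z''}{z'^3},\qquad V=(1-y)\left(\tfrac14\xi^2-\mu\xi\right),
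\]
and $P_j=A\partial_x^2+(B+jA')\partial_x-\Lambda-V$. Then $P-P_0$ is uniformly bounded on $Y$. We expand in eigenfunctions of $\Lambda$ and treat $\Lambda\ge1$ as a number. No constant below depends on that number. By density, we may take all functions to be smooth and to vanish for large $x$.

On the complex part of the contour, $|y|\le\frac14$ and $|\arg z'|\le\pi/4$. Hence $\Re(z'A)\ge0$ everywhere. Also $\Re z'=1$ and $|\xi|=16|\omega|e^{x-L}$. The first condition in Eq.~\eqref{eq:adm} gives $\Re\xi^2\ge|\xi|^2/C$ for $x\ge L+4$, and so
\[
\Re\left[z'(\Lambda+V)\right]\ge\rho/C-C .
\]
Write $z'P_jv=(z'Av')'-z'(\Lambda+V)v+O(|v'|)$. Multiply by $-\rho\bar v$, integrate, and take the real part. There is no boundary term because $A(0)=0$. Using $|\rho'|\le2\rho$, and then the equation to bound $Av''$, we find
\begin{equation}
\|\rho v\|+\|Av''\|\le C\left(\|P_jv\|+\|v'\|+\|v\|\right).
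\label{eq:E1}
\end{equation}

At $x=0$, the function $\Re B+(k-\frac12)A'$ equals $\Re c+k-\frac12>0$. It therefore has a positive lower bound on a fixed interval $[0,2x_0]\subset[0,1]$, where $A$ is real. Let $\chi$ be a nonincreasing cutoff supported in this interval and equal to $1$ on $[0,x_0]$. Integration by parts gives
\[
\Re\!\int\!\chi\,(P_kv+Vv)\,\bar v'
=\int\!\left[\chi\left(\Re B+(k-\tfrac12)A'\right)-\tfrac12\chi'A\right]|v'|^2
+\frac\Lambda2|v(0)|^2+\frac\Lambda2\int\!\chi'|v|^2 .
\]
Only the last term is negative, and its size is at most $C\|\rho v\|\|v\|$. On $(x_0,\infty)$, interpolation gives $\int|v'|^2\le C\|v\|\|Av''\|$. Combining these bounds with Eq.~\eqref{eq:E1}, we obtain
\[
\|v'\|^2\le C\left(\|P_kv\|+\|v\|\right)\left(\|P_kv\|+\|v\|+\|v'\|\right),
\]
and therefore
\begin{equation}
\|v'\|\le C\left(\|P_kv\|+\|v\|\right).
\label{eq:E2}
\end{equation}

Differentiation of $P_0h$ gives
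\[
\partial_x^jP_0h=P_jh^{(j)}+\sum_{i\le j}O(1)\,h^{(i)}+\sum_{i<j}O(\rho)\,h^{(i)} .
\]
Apply Eq.~\eqref{eq:E1} successively to $h,\dots,h^{(k-1)}$, and then Eqs.~\eqref{eq:E2} and~\eqref{eq:E1} to $h^{(k)}$. After summing over the eigenfunctions of $\Lambda$, this yields $\|h\|_X\le C(\|Ph\|_Y+\|h\|_Y)$. The interpolation inequality $\|h\|_Y\le\eta\|h^{(k+1)}\|+C_\eta\|h\|$, with $\eta$ small, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $\widetilde P$ be the operator~\eqref{eq:P} with $N$ replaced by $\Lambda+\tau$, where $\tau\ge0$. The preceding proof applies with $\rho+\tau$ in place of $\rho$ and with constants independent of $\tau$. For large $\tau$ the term $\|h\|$ is absorbed. Thus $\widetilde P$ is injective and has closed range. In each eigenspace of $\Lambda$, its solutions $v_H$ and $v_\infty$ are then independent, since otherwise they would lie in its kernel.

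Take a smooth radial source that is polynomial near $x=0$ and vanishes for large $x$. The Frobenius recurrence has leading coefficients $(j+1)(j+c)\ne0$, so the inhomogeneous equation has a solution analytic at the horizon. Continue it along the contour. After subtracting a multiple of $v_H$, it is proportional to $v_\infty$ at large $x$ and belongs to $X$. Such sources, multiplied by eigenfunctions of $\Lambda$, span a dense subspace of $Y$. Hence $\widetilde P$ is invertible.

The embedding $X\subset Y$ is compact, because the $X$ norm controls one more $x$ derivative, the operator $\Lambda$, and a growing weight. So $P-\widetilde P$ is compact, and $P$ is Fredholm of index zero.

A QNM gives a separated element of $\ker P$. Conversely, let $0\ne h\in\ker P$. By Keldysh's theorem~\cite[Ch.~V]{GK}, a bounded perturbation of a self-adjoint operator with trace-class inverse has a complete set of root vectors. Applied to $N^*$, it shows that some Riesz projection of $N$ does not annihilate $h$. This projection and the associated nilpotent part of $N$ commute with $P$. Applying them produces a nonzero solution $v(x)S(u)\in X$, with $S$ an eigenfunction of $N$.

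Square integrability forces $v\propto v_\infty$. A solution independent of $v_H$ contains a term $x^{1-c}$, or $\ln x$ if $c=1$. By admissibility this term is not in $H^{k+1}$ near $x=0$. Hence $v\propto v_H$, and $\omega$ is a QNM. The statements about $\eps$ follow from the density of the networks and the continuity of $P(\omega)^{-1}$.
\end{proof}

\section{Angular eigenvalues at extremality}
\label{app:angular}

The Sturm--Liouville operator $N_0$ has simple eigenvalues $\nu_0^2<\nu_1^2<\cdots$. We choose each $\nu_j$ either nonnegative or on the positive imaginary axis.

\begin{lemma}\label{lem:angular}
For every $m\ge2$, one has $\nu_0=i\delta$ with $1.8<\delta<m+\frac12$. If $j\ge1$ and $\nu_j=i\gamma$, then $\gamma\le\delta-\frac15$.
\end{lemma}

\begin{proof}
Since $|u|\le1$, the min--max principle gives $\nu_j^2\ge(m+j+\frac12)^2-2m^2-2m$. In particular,
\[
-\nu_0^2\le m^2+m-\tfrac14,\qquad \nu_1^2\ge-m^2+m+\tfrac94 .
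\]
The mean of $u$ with weight $\varpi$ is $2/(m+1)$, and the mean of $u^2$ is at least its square. A constant trial function therefore gives
\[
-\nu_0^2\ge\tfrac34m^2-m-\tfrac14+\frac{4m}{m+1}+\frac{m^2}{(m+1)^2}>3.8 .
\]
This proves the bounds on $\delta$. Since $\delta+\gamma<2m+1$, it remains to show that
\begin{equation}
\nu_1^2-\nu_0^2\ge(2m+1)/5 .
\label{eq:gap}
\end{equation}
The estimates above bound the gap from below by $2-m^2/4+4m/(m+1)+m^2/(m+1)^2$. For $m=2,3,4$ this equals $37/9$, $53/16$, and $46/25$, and Eq.~\eqref{eq:gap} holds in each case.

For $m\ge5$, write $N_0$ in Liouville form. Up to a constant it is $-\partial_\vartheta^2+\mathcal V$ on $(0,\pi)$ with Dirichlet conditions, where
\[
\mathcal V=\left[(m-2)^2-\tfrac14\right]\csc^2\vartheta+2m\sec^2\tfrac\vartheta2-\tfrac14m^2\cos^2\vartheta-2m\cos\vartheta .
\]
Its second derivative satisfies
\[
\partial_\vartheta^2\mathcal V\ge2(m-2)^2-\tfrac12+m+(m\cos\vartheta+1)^2-1-\tfrac12m^2\ge\tfrac12(3m^2-14m+13).
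\]
We use two results of Brascamp and Lieb~\cite[Thms.~6.1 and 4.1]{BL}. If $\partial_\vartheta^2\mathcal V\ge2\lambda^2$, the ground state $\varphi_0$ obeys $-\partial_\vartheta^2\ln\varphi_0\ge\lambda$. The variance inequality for the measure $\varphi_0^2\,d\vartheta$ then gives a spectral gap of at least $2\lambda$. Hence the gap is at least $\sqrt{3m^2-14m+13}\ge m/2\ge(2m+1)/5$.
\end{proof}

\section{Uniform estimate near extremality}
\label{app:resolvent}

This appendix proves Proposition~\ref{prop:res} and the bound used for Theorem~\ref{thm:main}(iii). All limits refer to $d=8e^{-L}\to0$ and are uniform for $|w|\le\frac1{10}$. The disk is admissible for small $d$. Up to errors $O(d)$, the parameters are
\[
\omega=\tfrac m2,\qquad \alpha_0=im-\tfrac52,\qquad \mu_0=im+2,\qquad \beta_0=i\delta-n+w,
\]
and $\|N-N_0\|=O(d)$ on $\mathcal H$.

\subsection{Reduction to finitely many angular channels}

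Fix $j_1$. For small $d$, the operator $N$ has simple eigenvalues $\nu_j^2+O(d)$ for $j\le j_1$. Their Riesz projections $E_j$ are holomorphic in $w$ and within $O(d)$ of the orthogonal projections of $N_0$. They commute with $P$ and are uniformly bounded on $X$ and $Y$.

Put $h_>=(1-\sum_{j\le j_1}E_j)h$. Given $\eta>0$, we have $\|h_>\|\le\eta\|\Lambda h_>\|$ if $j_1$ is large and then $d$ is small. This holds because the components of $h_>$ along the first $j_1+1$ eigenvectors of $N_0$ are $O(d)\|h_>\|$, and $N_0-\Lambda$ is bounded. For a suitable fixed $j_1$, Lemma~\ref{lem:apriori} gives
\begin{equation}
\|h_>\|_X\le C\|Ph\|_Y .
\label{eq:high}
\end{equation}

It remains to treat finitely many radial equations. Fix one of them and write $\nu=\nu_j$. Set $\iota=1$ if $\nu=0$ and $\iota=0$ otherwise, and define
\[
p(x)=(1+x)^\iota e^{x\Re\nu},\qquad |v|_1=|v|+|v'| .
\]
The weighted Wronskian
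\[
D=(1-y)^c\left(v_H\partial_zv_\infty-v_\infty\partial_zv_H\right)
\]
is independent of $z$ and holomorphic in $w$.

\subsection{Radial solutions and matching}

With the limiting parameters, setting $\xi=0$ in Eq.~\eqref{eq:P} gives a hypergeometric equation, and setting $y=0$ gives a Whittaker equation. The corresponding solutions are
\[
v_H^0=e^{-\alpha_0z}\,{}_2F_1(\nu-\alpha_0,-\nu-\alpha_0;c;1-e^z),\qquad
v_\infty^0=\xi^{-1/2}W_{\mu_0,\nu}(\xi).
\]
At fixed $z$, the full radial equation is holomorphic in $b$ and its other parameters. Thus $|v_H-v_H^0|_1=O(d)$ at $x=1$. The same is true of the equation at fixed $\xi$, where $y=b/\xi$. Its normalized recessive solution depends holomorphically on the parameters, with locally uniform asymptotics~\cite[Ch.~7]{Olver}. Thus $|v_\infty-v_\infty^0|_1=O(d)$ at $x=L$, and $v_\infty$ decays uniformly, faster than any exponential in $x-L$.

On $1\le x\le L$ the radial equation has the form
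\begin{equation}
v''-\nu^2v=O(e^{-x}+e^{x-L})\,|v|_1 .
\label{eq:neck}
\end{equation}
The propagator of the left side over a distance $x$ has norm at most $Cp(x)$. For $0\le t\le x\le L$,
\[
p(x-t)\,p(t)\le p(x)\min(1+t,\,1+L-t).
\]
The integral of this minimum against $e^{-t}+e^{t-L}$ is bounded independently of $L$. Gronwall's inequality for $|v_H|_1/p$, and its mirror image for $v_\infty$, therefore give
\begin{equation}
|v_H(x)|_1\le Cp(x),\qquad |v_\infty(x)|_1\le Cp(L-x).
\label{eq:growth}
\end{equation}

The equation for $v_H^0$ differs from Eq.~\eqref{eq:neck} by coefficients $O(e^{x-L})$, and that for $v_\infty^0$ by coefficients $O(e^{-x})$. The same argument applied to the differences shows that, at $x=L/2$,
\[
|v_H-v_H^0|_1+|v_\infty-v_\infty^0|_1\le CLe^{-L/2}p(L/2).
\]
Hence $D$ equals the Wronskian of $v_H^0$ and $v_\infty^0$ at $x=L/2$, up to $o(p(L))$.

At that point $e^z\to\infty$ and $\xi\to0$, so the connection formulas~\cite[\S\S13.14, 15.8]{DLMF} apply. For $\nu>0$ the leading terms are
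\[
v_H^0\sim\frac{\Gamma(c)\Gamma(2\nu)}{\Gamma(\nu-\alpha_0)\Gamma(\nu+\beta_0)}\,e^{\nu z},\qquad
v_\infty^0\sim\frac{\Gamma(2\nu)}{\Gamma(\nu+\frac12-\mu_0)}\,\xi^{-\nu}.
\]
For imaginary $\nu\ne0$, the same terms with $\nu\to-\nu$ are added. For $\nu=0$, the factors $\Gamma(2\nu)e^{\nu z}$ and $\Gamma(2\nu)\xi^{-\nu}$ become $z$ and $-\ln\xi$. These expansions may be differentiated.

If $\nu\ge0$, the leading coefficients are bounded away from zero, since $\alpha_0$, $\beta_0$, and $\mu_0$ stay away from the real axis. Taking the Wronskian gives
\begin{equation}
|D|\ge p(L)/C .
\label{eq:Dlow}
\end{equation}
If $\nu=i\gamma$ with $\gamma>0$, it gives $D=2\nu\,[T(-\nu)-T(\nu)]+o(1)$, where
\begin{equation}
T(\nu)=\frac{\Gamma(c)\,\Gamma(2\nu)^2\,b^{-\nu}}{\Gamma(\nu+\frac52-im)\,\Gamma(\nu-\frac32-im)\,\Gamma(\nu+\beta_0)} .
\end{equation}

\subsection{Zeros of the Wronskian}

By the reflection formula, $T(\pm i\gamma)=U_\pm\sin\pi(\beta_0\pm i\gamma)$. The functions $U_\pm$ are holomorphic in $w$, and their moduli are bounded above and below. We compare them using three facts. First, $\arg b\to-\pi/2$. Second, $|\Gamma(\frac52+it)\Gamma(-\frac32+it)|=\pi/\cosh\pi t$ for real $t$. Third, $|\Gamma(1-\beta_0-i\gamma)|\le|\Gamma(1-\beta_0+i\gamma)|$, because $\Im\beta_0>0$ and $|\Gamma|$ decreases away from the real axis along vertical lines. Together they give
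\begin{equation}
\left|\frac{U_+}{U_-}\right|\le R(\gamma)+o(1),\qquad R(\gamma)=e^{-\pi\gamma}\,\frac{\cosh\pi(m-\gamma)}{\cosh\pi(m+\gamma)} .
\end{equation}
For $\delta-\frac15\le\gamma\le\delta$, Lemma~\ref{lem:angular} gives $\min(\gamma,2m-\gamma)\ge\frac32$. In this range,
\begin{equation}
R(\gamma)\,e^{\pi(2\gamma+1/10)}\le2e^{\pi/10-\pi\min(\gamma,\,2m-\gamma)}\le2e^{-1.4\pi}<0.025 .
\label{eq:small}
\end{equation}

\emph{The channel $j=0$.} Here $\gamma=\delta$ and $|\sin\pi(\beta_0+i\delta)|\le e^{\pi(2\delta+1/10)}$. For small $d$, Eq.~\eqref{eq:small} gives
\[
\left|\frac{(-1)^nD}{2i\delta\,U_-}-\sin\pi w\right|<0.03 .
\]
On the disk, $|\sin\pi w|\ge3|w|$. By Rouch\'e's theorem $D$ has exactly one zero $w_*$, which is simple and satisfies $|w_*|<0.01$. The maximum principle for $(w-w_*)/D$ then gives
\begin{equation}
|D|\ge|w-w_*|/C .
\label{eq:Dmain}
\end{equation}

\emph{The other imaginary channels.} Put $\beta_I=\Im\beta_0$ and $\gamma_1=\beta_I-\frac1{10}\in[\delta-\frac15,\delta]$. By Lemma~\ref{lem:angular}, $\gamma\le\gamma_1$. Since $|\sin(t_1+it_2)|^2=\sin^2t_1+\sinh^2t_2$, we have
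\[
\left|\frac{T(i\gamma)}{T(-i\gamma)}\right|\le\Phi(\gamma)+o(1),\qquad
\Phi(\gamma)=R(\gamma)\,\frac{\sinh\pi(\beta_I+\gamma)}{\sinh\pi(\beta_I-\gamma)} .
\]
The function $\ln\Phi$ is convex on $[0,\beta_I)$, because
\[
\pi^{-2}\partial_\gamma^2\ln\Phi=\operatorname{sech}^2\pi(m-\gamma)-\operatorname{sech}^2\pi(m+\gamma)+\operatorname{csch}^2\pi(\beta_I-\gamma)-\operatorname{csch}^2\pi(\beta_I+\gamma)\ge0 .
\]
Moreover $\Phi(0)=1$, and Eq.~\eqref{eq:small} gives $\Phi(\gamma_1)\le0.025/[2\sinh(\pi/10)]<0.04$. Therefore $\Phi(\gamma)\le0.04^{\gamma/\delta}<1$. As $|\sin\pi(\beta_0-i\gamma)|\ge\sinh(\pi/10)$, it follows that $|D|\ge1/C$. Thus Eq.~\eqref{eq:Dlow} holds in every channel with $1\le j\le j_1$.

\subsection{Bound on the inverse}

Let $v$ be a smooth radial function that vanishes for large $x$, and let $f$ be its residual in the chosen channel. Green's identity gives
\begin{equation}
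D\,v(x)=v_\infty(x)\int_0^x(1-y)^{c-1}v_Hf\,dz+v_H(x)\int_x^\infty(1-y)^{c-1}v_\infty f\,dz .
\label{eq:green}
\end{equation}
The integrals follow the contour, and the first is understood as in Eq.~\eqref{eq:form}.

We first dispose of the two ends. Since $\sup|v|\le C\|v\|_X$ and $\rho\ge e^{2(x-L)}$, the $L^2$ norm of $v$ outside $I=[x_1,L+x_2]$ is at most $C(x_1^{1/2}+e^{-2x_2})\|v\|_X$. For fixed small $x_1$ and large $x_2$, Lemma~\ref{lem:apriori} therefore gives
\[
\|v\|_X\le C\left(\|f\|_Y+\|v\|_{L^2(I)}\right).
\]

The bounds~\eqref{eq:growth} extend to $I$, with $p=1$ for negative arguments. For $t\le x$ in $I$ they give $|v_H(t)v_\infty(x)|\le CL^\iota p(L)$. In Eq.~\eqref{eq:green}, the integrals over $(0,x_1)$ and $(L+x_2,\infty)$ are $O(\|f\|_Y)$, by the argument leading to Eq.~\eqref{eq:sym} and by the decay of $v_\infty$. The Cauchy--Schwarz inequality now yields $|Dv(x)|\le CL^{\iota+1/2}p(L)\|f\|_Y$ on $I$. Hence
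\begin{equation}
\|v\|_X\le C\left(1+\frac{L^{1+\iota}p(L)}{|D|}\right)\|f\|_Y .
\end{equation}
Combining this with Eqs.~\eqref{eq:high}, \eqref{eq:Dlow}, and~\eqref{eq:Dmain}, we obtain for all $h\in X$
\begin{equation}
\|(1-E_0)h\|_X\le CL^2\|Ph\|_Y,\qquad |w-w_*|\,\|E_0h\|_X\le CL\,\|Ph\|_Y .
\end{equation}

For $w\ne w_*$ the operator $P$ is injective, and it is invertible by Theorem~\ref{thm:spectrum}. At $w_*$ its kernel is spanned by $v_HS$, where $S$ spans the range of $E_0$. The two estimates show that $P^{-1}$ has a simple pole there and that $\|\Pi\|\le CL$. On $|w|=\frac1{10}$ the regular part $G$ is $O(L^2)$, and the maximum principle extends this bound to the disk. This proves Proposition~\ref{prop:res}.

\subsection{Normalization of the exact mode}
\label{app:sharp}

Take $h_*=v_HS$ at $w=w_*$, with $\|S\|_{\mathcal H}=1$. In this channel $p=1$. Gronwall's inequality, applied to Eq.~\eqref{eq:neck} in both directions, gives $1/C\le|v_H|_1\le C$ on $[1,L]$. Hence $\|h_*\|_X^2\ge L/C$, and Lemma~\ref{lem:apriori} gives $\|h_*\|^2\ge L/C$.

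For $x\ge L$, $v_H$ is a bounded multiple of $v_\infty$. By Eqs.~\eqref{eq:P} and~\eqref{eq:N}, $\dot P$ is a first-order operator whose coefficients, with their $x$ derivatives, are $O(e^{-x})+O(d)(1+|\xi|^2)$. Therefore
\[
|\langle h_*,\dot Ph_*\rangle_{\omega_*}|\le C(1+dL)\le C .
\]
After rescaling to $\|h_*\|=1$, this is the bound $|J_*|\le C/L$ used in the proof of Theorem~\ref{thm:main}(iii).

\end{document}
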